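\documentclass[a4paper,12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=2.5cm,top=2cm,right=2cm,bottom=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\si}{\mathsf{i}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\tth}{\tilde\theta}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cond}[thm]{Condition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

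\title{Efficient inference for integrated jump processes\\ with high-frequency data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study parametric inference for an ergodic stochastic differential equation with jumps when only the time integral of the solution is recorded, at the times $i\Delta_n$, $i\le n$. The noise either has a Brownian component, accompanied by jumps of arbitrary activity, or is of pure-jump, locally $\alpha$-stable type with a possibly unknown index $\alpha\in(0,2)$. Assuming nothing about the design beyond $\Delta_n\to0$ and $n\Delta_n\to\infty$, we prove local asymptotic normality jointly in the drift, scale, index and jump parameters, and we construct asymptotically efficient estimators from estimating functions of prediction type. When a Brownian component is present, integration causes no loss of information. For pure-jump noise the optimal rates are still those of direct observation, but the information is that of a non-Gaussian one-dependent sequence. For symmetric noise the relative efficiency for the drift tends to zero exponentially fast in $1/\alpha$. The proofs combine an expansion of the score over one sampling interval with a coupling argument for the hidden process.
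\end{abstract}

\section{Introduction}

Many instruments return the average of a signal over a time window rather than its value at an instant. A slice of an ice core averages the climate of many years, realized variance approximates the integral of a latent volatility, and successive positions of a particle are integrals of its velocity. The statistical theory of such data has mostly been developed for continuous latent processes. Both in climatology and in finance, however, there are good reasons to use models with jumps, and often with infinitely many of them; see \cite{pd99}, \cite{bns01} and \cite{tt11}.

The model in this paper is $dI_t=X_t\,dt$, where $(X_t)$ is a real-valued ergodic Markov process with generator
\begin{equation}\label{eq:gen}
\begin{split}
\cL_\theta f(x)={}&a(x;\beta)f'(x)+\tfrac12b^2(x;\gamma)f''(x)\\
&+\int\Big\{\big[f(x+c(x,z))-f(x)\big]k(x,z;\gamma,\eta)-f'(x)\bar c(x,z)\Big\}\nu_\gamma(x,dz)
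\end{split}
\end{equation}
and $\theta=(\beta,\gamma,\eta)$. Here $\bar c$ is a truncation of $c$, and the factor $k$ tends to one as $z\to0$. Thus $\beta$ governs the drift, $\gamma$ the noise on small scales, and $\eta$ the intensity and distribution of the larger jumps. We treat two cases. In \emph{Case B} the diffusion coefficient $b$ is positive. In \emph{Case S} it vanishes, and $\nu_\gamma(x,\cdot)$ is an $\alpha$-stable L\'evy measure with state-dependent scale and skewness.

The data are the local averages
\begin{equation}\label{eq:Y}
Y_i=\Delta_n^{-1}\int_{(i-1)\Delta_n}^{i\Delta_n}X_s\,ds,\qquad i=1,\dots,n,
\end{equation}
and all limits are taken under
\begin{equation}\label{eq:HF}
\Delta_n\to0,\qquad n\Delta_n\to\infty .
\end{equation}

For continuous $(X_t)$, \cite{js26} obtain $\sqrt{n\Delta_n}$-consistent, asymptotically normal estimators from the prediction-based estimating functions of \cite{ms00}, when $n\Delta_n^2\to0$ or, for the simplest predictors, $n\Delta_n^3\to0$. They close with two questions: what the optimal rates under \eqref{eq:HF} are, and how parametric inference can be carried out when the latent process jumps, given that threshold methods do not carry over. We answer both for the model \eqref{eq:gen}, with no relation between $n$ and $\Delta_n$ other than \eqref{eq:HF}. The experiment is locally asymptotically normal (LAN). The rates are $\sqrt n\,\Delta_n^{1-1/\alpha}$ for $\beta$, $\sqrt n$ for $\gamma$ and $\sqrt{n\Delta_n}$ for $\eta$, where $\alpha=2$ in Case B and a logarithmic shear is needed if $\alpha$ is unknown (Theorem~\ref{thm:LAN}). The resulting bound is attained, without thresholds and without evaluating the likelihood, by estimating functions of prediction type (Theorem~\ref{thm:est}). Finally, the averages are exactly as informative as the values $X_{i\Delta_n}$ in Case B, whereas in Case S they can be less informative by an arbitrarily large factor (Theorem~\ref{thm:cost}).

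Much is known when $(X_t)$ is observed directly. LAN is due to \cite{gobet02} for ergodic diffusions, and to \cite{ou23} for ergodic jump diffusions with finitely many jumps and a restriction on the design; the latter result shows that the threshold estimator of \cite{sy06} is efficient. For stable and locally stable noise we mention \cite{asj08}, \cite{cg15}, \cite{cgn19}, \cite{masuda19} and \cite{bm18}. The last paper introduced the non-diagonal norming for the index and the scale that we use. Exact conditional centring is used to weaken or remove conditions on the design in drift estimation by \cite{ag20} and \cite{ning26}.

For integrated diffusions, estimators were constructed by \cite{gloter00,gloter06} and \cite{ds04}. The closest predecessor of our lower bounds is \cite{gg08}, who proved local asymptotic mixed normality for a continuous integrated diffusion on a fixed time interval and found that integration leaves the information about the diffusion coefficient unchanged; see also \cite{fo22}. For integrated jump diffusions, nonparametric drift estimation was studied by \cite{fs18}, but we know of no earlier efficiency theory. From \cite{gg08} we take the device of revealing the latent process at the ends of blocks, and from \cite{ly88} the principle that LAN survives a reduction of the data if the central sequence can be recovered. For stable noise there are no Gaussian formulae to show that the revealed values carry little information. We prove this by a swapping argument for two conditionally independent copies of the hidden process, in the spirit of disagreement percolation \citep{vdb93}. The use of integration by parts to upgrade weak convergence to convergence in total variation is also a known technique; see \cite{bc14}.

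Section~\ref{sec:prelim} fixes the notation, the assumptions and the estimating functions. Section~\ref{sec:score} expands the score over one sampling interval and defines the information matrix. Section~\ref{sec:limit} shows that the score can be approximated by our estimating functions, and Section~\ref{sec:main} contains the main theorems. The proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

We first list the notation, then state the conditions on \eqref{eq:gen}, and finally describe the estimating functions.

\subsection{Notation and concepts}

\begin{enumerate}
\item The parameter set $\Theta\subset\R^d$ is a product of compact intervals. The model is defined on a neighbourhood of $\Theta$, and all bounds are uniform on that neighbourhood. Any of $\beta,\gamma,\eta$ may be absent. We write $\Delta=\Delta_n$, and $C$ denotes a constant that may change from line to line.

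\item $\P_{\theta,x}$ is the law of the process started at $x$, and $P^\theta_t$ is its transition kernel. The invariant distribution is $\mu_\theta$, and $\P_\theta$ is the stationary law. An initial law is \emph{admissible} if it is the point mass at $0$ or one of the measures $\mu_{\theta'}$.

\item The weight $w$ is either $w\equiv1$ or $w(x)=1+|x|$. We put $\cV(x)=1+|x|^{p_0}$, where $p_0>0$ in the first case and $p_0\ge8$ in the second. In both cases $w^2/\cV^{1/2}$ vanishes at infinity.

\item The size of the noise in one sampling interval is $r=r_n(\theta)=\Delta^{1/\alpha}$, with $\alpha=2$ in Case B. The matrix $R_n(\theta)$ acts on the coordinate vectors $e$ belonging to $\beta$, $\gamma$ and $\eta$ by
\[
R_ne=(r/\Delta)e,\qquad R_ne=e,\qquad R_ne=\Delta^{-1/2}e,
\]
respectively. There is one exception: if the index is unknown, then $R_ne_\alpha=e_\alpha+(\log r)e_\sigma$, where $\sigma$ is the log-intensity in Condition~\ref{cond:coef}. The norming matrix is $\varphi_n(\theta)=n^{-1/2}R_n(\theta)$.

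\item For $\tth\in\Theta$ we put
\[
d_n(\theta,\tth)=|\theta-\tth|+|\log\Delta|\,|\alpha-\tilde\alpha|+\frac{\Delta}{r_n(\tth)}|\beta-\tilde\beta| ,
\]
which is a norm of $\theta-\tth$. A \emph{localizing sequence} at $\theta^*$ consists of points $\tth_n\to\theta^*$ in $\Theta$ and sets $\Theta_n=\{\theta:d_n(\theta,\tth_n)\le\delta_n\}$ with $\delta_n\downarrow0$.

\item Functions $f_n$ converge \emph{continuously} to $f$ if $f_n(x_n)\to f(x)$ whenever $x_n\to x$. The limit is then continuous, and the convergence is locally uniform.

\item If a family of laws is differentiable in total variation, its \emph{score} is the density of the derivative with respect to the law itself. The Fisher information is the covariance matrix of the score.
\end{enumerate}

\subsection{Model assumptions}

\begin{cond}\label{cond:coef}
The coefficients are four times continuously differentiable in the variables with respect to which derivatives are taken below. All derivatives referred to have order between one and four.
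\begin{itemize}
\item[(i)] The derivatives of $a$ in $(x,\beta)$ are bounded if they involve $x$, and are bounded by $Cw(x)$ otherwise.
\item[(ii)] We have $k\ge0$, and $k^{1/4}-1$ and its derivatives in $(x,\gamma,\eta)$ are bounded by $C(|z|\wedge1)$. In Case S, derivatives in $\log|z|$ are included. If $w$ is unbounded, then $\int_{|z|>1}|z|^8k\,d\nu_\gamma\le C$.
\item[(iii)] One of the following holds.

\emph{Case B.} The function $b$ is positive, and $\log b$ and its derivatives in $(x,\gamma)$ are bounded. The measure $\nu_\gamma(x,\cdot)=\nu$ is a fixed L\'evy measure, possibly zero, and $\bar c=c\,\one_{\{|z|\le1\}}$. The map $z\mapsto c(x,z)$ is measurable and injective, $|c|\le C|z|$, the $x$-derivatives of $c$ are bounded by $C(|z|\wedge1)$, and $1+\partial_xc\ge1/C$.

\emph{Case S.} We have $b=0$, $c(x,z)=z$ and
\[
\nu_\gamma(x,dz)=\kappa_{\sgn z}(x;\gamma)\,|z|^{-1-\alpha}dz ,
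\]
with $\alpha$ in a compact subset of $(0,2)$. The function $\log\kappa_+$ and its derivatives in $(x,\gamma)$ are bounded. Either the same holds for $\log\kappa_-$, or $\kappa_-\equiv0$. If $\kappa_+\equiv\kappa_-$, then $\bar c=z\one_{\{|z|\le1\}}$. Otherwise $\alpha$ is bounded away from $1$, with $\bar c=0$ for $\alpha<1$ and $\bar c=z$ for $\alpha>1$. The index is either known or a coordinate of $\gamma$. In the latter case $\gamma$ has another coordinate $\sigma$ with $\partial_\sigma\kappa_\pm=\kappa_\pm$.
\end{itemize}
\end{cond}

\begin{cond}\label{cond:erg}
The martingale problem for $\cL_\theta$ is well posed, and for some $\lambda>0$,
\[
\sup_{|f|\le\cV}\big|P_t^\theta f(x)-\mu_\theta(f)\big|\le C\,\cV(x)e^{-\lambda t}\qquad(x\in\R,\ t\ge0).
\]
\end{cond}

Both conditions are assumed throughout. Case B includes diffusions with state-dependent compound Poisson jumps of unknown intensity and size distribution, and it allows small jumps of infinite variation. Case S includes equations $dX_t=a(X_t;\beta)dt+s(X_{t-};\gamma)dL_t$ in which $s$ is smooth and bounded away from zero and infinity, and $L$ is a symmetric stable, tempered stable or normal inverse Gaussian process. It also includes Ornstein--Uhlenbeck volatility models driven by tempered stable subordinators. No moments of the jumps are required when $\partial_\beta a$ is bounded, apart from what is implicit in Condition~\ref{cond:erg}. That condition is the usual conclusion from a Lyapunov inequality and a local minorization; see \cite{masuda07} and \cite{kulik09}.

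\subsection{Estimating functions of prediction type}\label{ssec:pbef}

Fix a working value $\tth\in\Theta$. From now on $r$, $R_n$ and $\varphi_n$ are evaluated at $\tth$, unless another argument is displayed. Let $\Psi_t$ be the flow of $\dot x=a(x;\tilde\beta)$, and put
\[
\Lambda(x)=\Delta^{-1}\int_0^\Delta\Psi_t(x)\,dt,\qquad \psi=\Lambda\circ\Psi_\Delta\circ\Lambda^{-1}.
\]
For small $\Delta$ these are increasing diffeomorphisms, and $\Lambda'-1$, $\Lambda''$, $\psi'-1$ and $\psi''$ are $O(\Delta)$, uniformly in $x$. In the absence of noise we would have $Y_i=\Lambda(X_{(i-1)\Delta})$. This suggests the state prediction and the residual
\begin{equation}\label{eq:Z}
\hat X_i=\Psi_\Delta\big(\Lambda^{-1}(Y_i)\big),\qquad Z_i=\frac{Y_i-\Lambda(\hat X_{i-1})}{r}=\frac{Y_i-\psi(Y_{i-1})}{r}.
\end{equation}

Choose a block length $m\ge2$ and two vector-valued test functions. The first, $g_1$, is bounded on $\R^m$ with two bounded derivatives and has as many coordinates as $(\beta,\gamma)$. The second, $g_2\in C_c^\infty(\R\times(\R\setminus\{0\}))$, has as many coordinates as $\eta$. The quantities to be predicted are
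\[
\Phi_l=\begin{pmatrix}\Phi_l^{(1)}\\ \Phi_l^{(2)}\end{pmatrix}
=\begin{pmatrix}g_1(Y_{lm+1},Z_{lm+2},\dots,Z_{lm+m})\\ \Delta^{-1/2}g_2(Y_{lm+1},Y_{lm+m}-Y_{lm+1})\end{pmatrix}.
\]
With $\pi_\theta(x)=\E_{\theta,x}\Phi_0$ and $n_m=\lfloor n/m\rfloor$, our estimating function is
\begin{equation}\label{eq:G}
G_n(\theta)=T_n(\theta)-\E_{\theta,0}T_n(\theta),\qquad
T_n(\theta)=n^{-1/2}\sum_{l=1}^{n_m-1}\big[\Phi_l-\pi_\theta(\hat X_{lm})\big].
\end{equation}
As in \cite{ms00}, a function of new data is compared with a predictor built from finitely many past observations, and only expectations under the model are needed. The difference is that the predictor is a nonlinear function of the last observation, rather than a projection onto a finite-dimensional space. The last term in $G_n$ is a constant, which may be computed with any admissible initial law without affecting the results.

\section{Score expansions}\label{sec:score}

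On the scale $r$ the latent process behaves like a L\'evy process with frozen coefficients. We show that this approximation extends to the score, and then identify the information in the frozen model.

\subsection{A single sampling interval}

Define the hidden variables
\[
A_i=\frac{Y_i-\Lambda(X_{(i-1)\Delta})}{r},\qquad B_i=\frac{\Lambda(X_{i\Delta})-\Lambda(\hat X_i)}{r}.
\]
Given $X_{(i-1)\Delta}$, the pair $(A_i,B_i)$ is in one-to-one correspondence with $(Y_i,X_{i\Delta})$. Moreover, $Z_i=B_{i-1}+A_i$ holds exactly.

The \emph{frozen model} at $(x,\theta^*)$ is the following family of L\'evy processes $L$, indexed by $(\beta,\gamma)$. The drift is $a(x;\beta)-a(x;\beta^*)$. In Case B the noise is $b(x;\gamma)$ times a Brownian motion. In Case S it is the strictly stable process with L\'evy measure $\nu_\gamma(x,\cdot)$. In the frozen model we use the same letters for
\begin{equation}\label{eq:frozen}
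A_i=\int_{i-1}^i(i-t)\,dL_t,\qquad B_i=\int_{i-1}^i(t-i+1)\,dL_t,\qquad Z_i=B_{i-1}+A_i .
\end{equation}
The pairs $(A_i,B_i)$ are then independent and identically distributed, and the $Z_i$ are the increments of the unit-time averages of $L$. Frozen scores and expectations are evaluated at $\theta^*$, and the latter are denoted by $\E^x$.

Let $\tilde N$ be the random measure of the jump marks $z$ of $X$, minus its compensator $k\,\nu_\gamma(X_{t-},dz)\,dt$.

\begin{prop}\label{prop:one}
There are $\Delta_0,\delta_0>0$ such that the following holds for $\Delta\le\Delta_0$ and $d_n(\theta,\tth)\le\delta_0$. The law of $(A_1,B_1)$ under $\P_{\theta,x}$ is continuously differentiable in $\theta$ in total variation, and for bounded measurable $f$,
\begin{equation}\label{eq:onescore}
R_n^T\partial_\theta\E_{\theta,x}f(A_1,B_1)=\E_{\theta,x}\big[f(A_1,B_1)\,s_1\big],\qquad s_1=\big(s_1^{(1)},s_1^{(2)}\big).
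\end{equation}
Here $s_1^{(1)}$ is a function of $(x,A_1,B_1)$ with $\E_{\theta,x}|s_1^{(1)}|^{5/2}\le Cw(x)^{5/2}$, and
\[
s_1^{(2)}=\Delta^{-1/2}\int_0^\Delta\!\!\int\partial_\eta\log k(X_{t-},z)\,\tilde N(dt,dz).
\]
In the frozen model, $(A_1,B_1)$ has a score that satisfies the same moment bound.

Along a localizing sequence at $\theta^*$, let $\theta_n\in\Theta_n$ and $x_n\to x$. Then the law of $(A_1,B_1)$ and the signed measure $\E_{\theta_n,x_n}[s_1^{(1)};(A_1,B_1)\in\cdot\,]$ converge in total variation to their counterparts in the frozen model at $(x,\theta^*)$.
\end{prop}

Let $s_i$ be the corresponding variable for the $i$th interval. The $s_i$ are martingale differences. By the product rule for Markov kernels, the score of $(Y_1,\dots,Y_n)$, multiplied by $\varphi_n^T$ and with the initial law held fixed, is
\begin{equation}\label{eq:S}
S_n(\theta)=n^{-1/2}\,\E\Big[\sum_{i=1}^ns_i\,\Big|\,Y_1,\dots,Y_n\Big].
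\end{equation}

\subsection{Blocks of intervals}

In the frozen model at $(x,\theta)$, let $\si_m(x;\theta)$ be the Fisher information about $(\beta,\gamma)$ in $(Z_2,\dots,Z_m)$. Let $\si_m^+(x;\theta)$ be the information in $(A_1,Z_2,\dots,Z_m,B_m)$, which amounts to revealing $L$ at both ends of the block. The next lemma says that the gain from revealing the end points does not grow with $m$.

\begin{lem}\label{lem:swap}
For each $(x,\theta)$ the limit $\si=\lim_{m}\si_m/m$ exists, and
\[
\si_m\le m\,\si\le\si_m^+,\qquad \sup_m\tr(\si_m^+-\si_m)<\infty,\qquad \tr\si_m^+\le Cm\,w(x)^2 .
\]
\end{lem}

Thus $\si$ is the information per observation in the one-dependent sequence $(Z_i)$, and finite blocks approximate it from both sides with an error of order $1/m$. The information matrix of our problem is
\begin{equation}\label{eq:I}
\cI(\theta)=\diag\left(\int\si(x;\theta)\,\mu_\theta(dx),\ \iint\frac{\partial_\eta k\,(\partial_\eta k)^T}{k}\,\nu_\gamma(x,dz)\,\mu_\theta(dx)\right),
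\end{equation}
with the convention $0/0=0$.

\section{Limit theory for the estimating functions}\label{sec:limit}

We need the following consequences of ergodicity. Expectations without subscripts refer to the parameter value under consideration and to an arbitrary admissible initial law, which may depend on $n$.

\begin{lem}\label{lem:erg}
\begin{itemize}
\item[(a)] The maps $\theta\mapsto P^\theta_t(x,\cdot)$ and $\theta\mapsto\mu_\theta$ are continuous in total variation at each point of $\Theta$.
\item[(b)] If $|f|\le\cV^{1/2}$, $t_0\ge0$ and $0<\tau\le1$, then
\[
\E\Big|\sum_{l=1}^N\big[f(X_{t_0+l\tau})-\mu_\theta(f)\big]\Big|^2\le CN/\tau .
\]
\item[(c)] Along a localizing sequence at $\theta^*$, let $\theta_n\in\Theta_n$. Suppose that $f_n\to f$ continuously and $|f_n|\le Cw^2$. Then the averages over $1\le l<n_m$ of $f_n(X_{lm\Delta})$, of $f_n(X_{(lm-1)\Delta})$ and of $f_n(\hat X_{lm})$ all converge to $\mu_{\theta^*}(f)$ in $L^1$.
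\end{itemize}
\end{lem}

The next result is the main step towards both the lower bound and its attainment. It shows that a single estimating function of the form \eqref{eq:G} imitates both the exact score and its slope.

\begin{prop}\label{prop:key}
Let $\theta^*\in\Theta$ and $\varepsilon>0$. There exist $m$, $g_1$ and $g_2$ such that, for every localizing sequence at $\theta^*$ and all true parameter values $\theta_n\in\Theta_n$,
\begin{gather}
\limsup_n\E\big|G_n(\theta_n)-S_n(\theta_n)\big|^2\le\varepsilon^2,\label{eq:key1}\\
\limsup_n\E\sup_{\theta\in\Theta_n}\big|\partial_{\theta^T}G_n(\theta)\varphi_n+\cI(\theta^*)\big|\le\varepsilon .\label{eq:key2}
\end{gather}
Moreover, $\E[S_n(\theta_n)S_n(\theta_n)^T]\to\cI(\theta^*)$. In particular, $\cI$ is continuous on $\Theta$.
\end{prop}

No rate condition appears, for two reasons. The predictor $\pi_\theta$ is an exact conditional expectation, so no discretization bias accumulates. In addition, the error caused by evaluating it at $\hat X_{lm}$ instead of $X_{lm\Delta}$ has a conditional mean of order $o(\sqrt\Delta)$. Once centred, such a term is negligible by Lemma~\ref{lem:erg}(b), however large $n$ is.

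\section{Asymptotic theory}\label{sec:main}

Let $\P^n_\theta$ be the law of $(Y_1,\dots,Y_n)$ under $\P_\theta$. In the statements of this section, $S_n(\theta)$ is given by \eqref{eq:S} with $\tth=\theta$ and initial law $\mu_\theta$.

\subsection{Local asymptotic normality}

\begin{thm}\label{thm:LAN}
Assume Conditions~\ref{cond:coef} and~\ref{cond:erg} and \eqref{eq:HF}. For every $\theta\in\Theta$ and $h_n\to h\in\R^d$,
\[
\log\frac{d\P^n_{\theta+\varphi_n(\theta)h_n}}{d\P^n_\theta}=h^TS_n(\theta)-\frac12h^T\cI(\theta)h+o_{\P_\theta}(1),
\]
and $S_n(\theta)$ converges in distribution to $\mathcal N_d(0,\cI(\theta))$ under $\P_\theta$.
\end{thm}

When $\cI(\theta)$ is non-singular, the convolution and local asymptotic minimax theorems \citep{ly00} show that $\varphi_n(\theta)$ is the optimal norming and that $\cI(\theta)^{-1}$ is the optimal asymptotic covariance. For $\nu=0$ in Case B, this confirms the rates $\sqrt{n\Delta_n}$ and $\sqrt n$ that \cite{js26} expected to be optimal.

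\subsection{Efficient estimators}

Estimation requires that the parameter can be identified.

\begin{cond}\label{cond:id}
The laws $\P_\theta$, $\theta\in\Theta$, of the latent process are distinct, and $\cI(\theta)$ is non-singular for every $\theta\in\Theta$.
\end{cond}

The working value $\tth$ will be a rounded version of a preliminary estimator. Ordinary consistency is not enough for this purpose if $\alpha$ is unknown or smaller than one, but the following lemma provides what is needed.

\begin{lem}\label{lem:pilot}
Under Condition~\ref{cond:id} there are estimators $\check\theta_n\in\Theta$, based on $Y_1,\dots,Y_n$, such that $d_n(\check\theta_n,\theta)\to0$ in $\P_\theta$-probability, uniformly in $\theta\in\Theta$.
\end{lem}

\begin{thm}\label{thm:est}
Assume Conditions~\ref{cond:coef}, \ref{cond:erg} and~\ref{cond:id} and \eqref{eq:HF}. There are estimators $\hat\theta_n$, obtained by minimizing $|G_n|$ near $\check\theta_n$ for estimating functions of the form \eqref{eq:G}, such that
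\[
\varphi_n(\theta)^{-1}(\hat\theta_n-\theta)=\cI(\theta)^{-1}S_n(\theta)+o_{\P_\theta}(1)
\]
uniformly in $\theta\in\Theta$. Hence $\hat\theta_n$ is regular and asymptotically efficient, with limit distribution $\mathcal N_d(0,\cI(\theta)^{-1})$.
\end{thm}

The block length and the test functions are refined slowly as $n$ grows. The proof also shows that a fixed finite collection of them brings the remainder below any prescribed level.

\subsection{The cost of integration}

Let $\sj(x;\theta)$ be the Fisher information about $(\beta,\gamma)$ in the single variable $L_1$ of the frozen model. Let $\cJ(\theta)$ be given by \eqref{eq:I} with $\sj$ in place of $\si$.

\begin{thm}\label{thm:cost}
Assume Conditions~\ref{cond:coef} and~\ref{cond:erg} and \eqref{eq:HF}.
\begin{itemize}
\item[(a)] The direct observations $(X_{i\Delta})_{0\le i\le n}$ are LAN with norming $\varphi_n(\theta)$ and information $\cJ(\theta)$. The matrix $\cJ(\theta)$ is non-singular if and only if $\cI(\theta)$ is.
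\item[(b)] In Case B we have $\cI(\theta)=\cJ(\theta)$, and
\[
\si=\sj=\diag\left(\frac{\partial_\beta a\,(\partial_\beta a)^T}{b^2},\ \frac{2\,\partial_\gamma b\,(\partial_\gamma b)^T}{b^2}\right).
\]
\item[(c)] In Case S with $\kappa_+\equiv\kappa_-$, the parameter $\beta$ is orthogonal to $(\gamma,\eta)$ in both experiments, and $\cI_{\beta\beta}=\mathsf e(\alpha)\cJ_{\beta\beta}$. The factor $\mathsf e(\alpha)$ depends only on $\alpha$ and satisfies
\[
\mathsf e(\alpha)\ge\frac12\Big(\frac{1+\alpha}2\Big)^{2/\alpha},\qquad\limsup_{\alpha\to0}\mathsf e(\alpha)^\alpha\le\frac8{27}.
\]
\end{itemize}
\end{thm}

The equality of information found by \cite{gg08} therefore survives the addition of jumps, but it can fail by an arbitrarily large factor when the Brownian component is removed. The reason for (c) is as follows. For small $\alpha$, the drift is learnt mainly from intervals on which the noise happens to be very weak. An increment of $X$ is then small if one interval is quiet, whereas an increment of the averages requires two quiet intervals in a row.

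\section{Proofs and auxiliary results}\label{sec:proofs}

\subsection{Auxiliary results}

We use the standard theory of stochastic flows in the following form; see \citet[Theorem~3.4]{kunita04} and \citet[Section~5]{bgj87}. Consider an equation driven by Brownian motions and compensated Poisson measures, whose coefficients are four times differentiable in the state and in a finite-dimensional parameter. Suppose that the derivatives involving the state are bounded, and that the coefficients and their other derivatives grow at most linearly. For jump coefficients these bounds are to hold in $L^p$ of the intensity, for all $p\ge2$. Then the solution has a version that is twice continuously differentiable in the initial value and the parameter, and the derivatives solve the formally differentiated equations. The same holds if linear equations with coefficients of this kind are appended. Finitely many additional jumps are inserted by composition.

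Moments of the derivatives are bounded by Gronwall's lemma, the Burkholder--Davis--Gundy inequality and Kunita's inequality. The latter states that, for a random measure $N$ with compensator $n_t(dz)\,dt$ and $p\ge2$,
\begin{equation}\label{eq:kunita}
\E\sup_t\Big|\int_0^t\!\!\int f\,d(N-n\,ds)\Big|^p\le C\,\E\Big(\iint f^2\,dn\,ds\Big)^{p/2}+C\,\E\iint|f|^p\,dn\,ds .
\end{equation}

\begin{lem}\label{lem:path}
Fix $m$, and let $\Psi^\theta_t$ be the flow of $a(\cdot\,;\beta)$. Under $\P_{\theta,x}$ the following statements hold, uniformly in $\theta$.
\begin{itemize}
\item[(a)] For all $x$,
\[
\E\sup_{t\le m\Delta}w(X_t)^8\le Cw(x)^8,\qquad\E\Big[1\wedge\sup_{t\le m\Delta}|X_t-\Psi_t^\theta(x)|^2\Big]\le C\Delta .
\]
\item[(b)] Let $\delta>0$. Outside an event of probability $o(\Delta)$, locally uniformly in $x$, the process has at most one jump larger than $\delta$ in $[0,m\Delta]$, and the path with this jump removed stays within $2\delta$ of $x$.
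\end{itemize}
\end{lem}

\begin{proof}
The process $X_t-x-\int_0^ta(X_s;\beta)ds$ is a semimartingale. With the standard truncation it has bounded drift and diffusion coefficients, and its jump kernel integrates $y^2\wedge1$ boundedly and has uniformly small tails. A jump larger than one occurs with probability $O(\Delta)$. Part (a) follows from \eqref{eq:kunita}, Gronwall's lemma and Condition~\ref{cond:coef}(ii).

For (b), fix $\epsilon<\delta\wedge1$. Two jumps larger than $\epsilon$ occur with probability at most $C_\epsilon\Delta^2$. The martingale formed by the Brownian part and the jumps not exceeding $\epsilon$ has a maximum whose fourth moment is at most $C(\Delta^2+\epsilon^2\Delta)$. The drift terms tend to zero unless this martingale is large or some jump exceeds $\Delta^{-1/2}$, and the latter event has probability $o(\Delta)$. The exceptional probability is therefore at most $C\epsilon^2\delta^{-4}\Delta+o(\Delta)$. Now let $\epsilon\to0$.
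\end{proof}

\subsection{Proofs}

We assume throughout that $\Delta$ is small.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
In this proof time is measured in units of $\Delta$ and runs over $[0,m]$. Only $m=1$ is needed here, but the construction is used again later.

\paragraph{Step 1: a reference measure.}
We construct $X$ under a measure $\Q$ that does not depend on $(\theta,x)$, and we attach a number $\hat k\ge0$ to each point of the driving Poisson measures.

In Case B, let $b_0=\frac12\inf b$. Let $W',W''$ be Brownian motions and $N$ a Poisson measure with intensity $\Delta\nu(dz)dt$, all independent. Solve
\[
dX_t=\Delta a\,dt+r(b^2-b_0^2)^{1/2}dW'_t+rb_0\,dW''_t+\int c(X_{t-},z)\big[N(dt,dz)-\Delta\one_{\{|z|\le1\}}\nu(dz)dt\big],
\]
and put $\hat k=k(X_{t-},z)$.

In Case S, the jump kernel for $k=1$, expressed in the variable $v=z/r$, is $K_{\sgn v}|v|^{-1-\alpha}dv$, where $K_\pm=\Delta r^{-\alpha}\kappa_\pm(x;\gamma)$. The factor $\Delta r^{-\alpha}$ is close to one because $d_n(\theta,\tth)\le\delta_0$. Let $\rho$ be the Beta$(24,24)$ density, and let $\chi(u)=\int_{-\infty}^{u-1}\rho$. For each sign $\iota$ with $\kappa_\iota\not\equiv0$, put
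\[
c_\iota(x,u)=\iota\Big(\frac{K_\iota}{\alpha u}\Big)^{1/\alpha},
\]
and let $N_\iota$ be a Poisson measure with intensity $\chi(u)du\,dt$. The image of $\chi(u)du$ under $c_\iota$ is the fraction $\chi(K_\iota/(\alpha|v|^\alpha))$ of the kernel. The remaining fraction vanishes for $|v|\le v_0$, where $v_0>0$ is a constant.

Fix $\alpha_1>0$ below all values of $\alpha$ under consideration and bounded away from them. Let $N_0$ be an independent Poisson measure with the finite intensity $|v|^{-1-\alpha_1}\one_{\{|v|>v_0\}}dv\,dt$. The remaining part of the kernel has density
\[
\ell(x,v)=K_{\sgn v}|v|^{\alpha_1-\alpha}\,(1-\chi)\Big(\frac{K_{\sgn v}}{\alpha|v|^\alpha}\Big)
\]
with respect to this intensity. Since $1-\chi$ has a zero of order $24$ at $u=2$, the function $\ell^{1/4}$ is bounded and has four bounded derivatives in $(x,\log K_\pm,\alpha)$. Solve
\[
dX_t=(\Delta a+r\bar a)\,dt+r\sum_\iota\int c_\iota(X_{t-},u)\big[N_\iota(dt,du)-\chi(u)du\,dt\big]+r\int v\,N_0(dt,dv).
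\]
Here $\bar a=0$ in the symmetric case. Otherwise $\bar a=\sum_\iota\int c_\iota\chi\,du$ for $\alpha<1$, and $\bar a=-\sum_\iota\int_0^\infty c_\iota(1-\chi)\,du$ for $\alpha>1$. Put $\hat k=k(X_{t-},rc_\iota)$ for the points of $N_\iota$, and $\hat k=\ell(X_{t-},v)k(X_{t-},rv)$ for those of $N_0$.

In both cases, let $\cE$ be the terminal value of the stochastic exponential of the compensated integral of $\hat k-1$. The integrand is bounded, and so is its $L^2$ norm with respect to the intensity. Hence $\cE$ has mean one and bounded moments of all orders. Under $\P=\cE\,\Q$ the intensities are multiplied by $\hat k$, so $X$ has generator $\Delta\cL_\theta$ and law $\P_{\theta,x}$. Put
\[
U_t=\frac{X_t-\Psi_{t\Delta}(x)}r,\qquad F=\Big(\int_0^1U_t\,dt,\ U_1\Big).
\]
The first coordinate of $F$ is $A_1$.

\paragraph{Step 2: two smooth coordinates.}
Let $I_1=[0,\frac13]$ and $I_2=[\frac23,1]$. We single out two coordinates $\xi=(\xi_1,\xi_2)$ of the noise, which are independent of the rest and have a product density $\rho_2$.

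In Case B, $\xi_j$ is the standardized increment of $W''$ over $I_j$. We condition on the path $W''_t-\sqrt3\sum_j\xi_j|I_j\cap[0,t]|$, which enters the equation additively.

In Case S, we generate the points of $N_+$ as $(t,\upsilon+\xi')$, where the points $(t,\upsilon)$ have Lebesgue intensity on $\upsilon>1$, and the $\xi'$ are independent marks with density $\rho$. Let $(t_j,\upsilon_j)$ be the point with the smallest $\upsilon$ among those with $t\in I_j$, and let $\xi_j$ be its mark. The variables $\upsilon_j-1$ are exponential. Given $(t_j,\upsilon_j)_{j=1,2}$, the other points form a Poisson measure outside the sets $I_j\times(1,\upsilon_j]$. The compensator over these sets becomes an additional drift. Because $\alpha$ is bounded away from $2$, this drift and its derivatives are at most $C(\upsilon_1+\upsilon_2)^{1/2}$. Conditional Gronwall bounds therefore acquire factors $\exp\{C(\upsilon_1+\upsilon_2)^{1/2}\}$, which have all moments.

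In both cases we also condition on the finitely many large jumps, that is, on $N_0$ or on the marks $|z|>1$. The flow theory then gives versions of $U$ and $\cE$ that are differentiable in $(\xi,\theta,x)$.

\paragraph{Step 3: moment bounds.}
Let $\Xi$ denote any random variable whose $\Q$-moments of every order are bounded uniformly in $(n,\theta,x)$. Its $\P$-moments are then bounded too. Let $\partial$ denote the derivative in a direction $R_ne$, where $e$ is a coordinate vector belonging to $\beta$ or $\gamma$.

In the equation for $U$, all derivatives of the coefficients with respect to $U$ are bounded. For $e$ belonging to $\gamma$, the derivatives $\partial$ of the coefficients are bounded as well. Indeed, the definition of $R_n$ gives $\partial\log K_\iota=e^T\partial_\gamma\log\kappa_\iota$, the two terms containing $\log r$ cancelling when $e=e_\alpha$. The sizes of the large jumps do not enter these bounds, since these jumps are additive in Case S and $c$ has bounded $x$-derivatives in Case B.

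The derivative $J_t=\partial_xX_t$ is a stochastic exponential whose jump factors are bounded away from zero. Consequently $\sup J$ and $\sup J^{-1}$ are of type $\Xi$. So are the suprema of the first and second derivatives of $U$ with respect to $U_0$, $\xi$ and the $\gamma$-directions, and of $\partial_x^2X$. For $e$ belonging to $\beta$ we have
\[
\partial U_t=J_t\int_0^tJ_s^{-1}e^T\partial_\beta a(X_s)\,ds .
\]
With $w^*=\sup_tw(X_t)$, it follows in every direction that
\begin{equation}\label{eq:dF}
\sup_t|\partial U_t|+|\nabla_\xi\partial F|\le\Xi\,w^*,\qquad\|w^*\|_{L^8(\P)}\le Cw(x),
\end{equation}
where the last bound is Lemma~\ref{lem:path}(a).

Next consider the Jacobian matrix $M=\nabla_\xi F$. We have
\[
\partial_{\xi_j}U_t=J_t\int_{[0,t]}J_s^{-1}m_j(ds).
\]
In Case B, $m_j$ is $\sqrt3b_0$ times Lebesgue measure on $I_j$. In Case S it is the point mass at $t_j$ multiplied by $\partial_uc_+(X_{t_j-},\upsilon_j+\xi_j)$. Thus $m_j$ has constant sign, is carried by $I_j$, and has total variation at least $1/\Xi$. Expanding the determinant gives
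\[
\det M=J_1\iint\frac{1}{J_sJ_{s'}}\Big(\int_s^{s'}J_t\,dt\Big)m_1(ds)\,m_2(ds').
\]
Since $s'-s\ge\frac13$, we conclude that
\begin{equation}\label{eq:M}
|M^{-1}|+|\nabla_\xi M|\le\Xi .
\end{equation}

The process $\cE^{1/4}$ solves a linear equation whose coefficients are smooth functions of $\hat k^{1/4}$. Hence $\cE^{1/4}$, its $\xi$-gradient and its first two $x$-derivatives are of type $\Xi$. In particular,
\[
\E_\P|\nabla_\xi\log\cE|^4\le4^4\,\E_\Q|\nabla_\xi\cE^{1/4}|^4\le C .
\]
Finally, under $\P$ the variable $\partial\log\cE$ is the compensated integral of the total derivative $\partial\log\hat k$. For $p=2,4$ we have
\[
|\partial\log\hat k|^p\,\hat k\le4^p\,|\partial\hat k^{1/4}|^p\,\hat k^{1-p/4},
\]
and the integral of the right-hand side against the intensity is at most $C(1+|\partial U_{t-}|)^p$. The direction $R_ne_\alpha$ may put a factor $\log r$ on a derivative of $k$. This is harmless, because $\Delta\int(|z|\wedge1)^2d\nu_\gamma=O(\Delta)$. By \eqref{eq:kunita} and \eqref{eq:dF}, $\|\partial\log\cE\|_{L^4(\P)}\le Cw(x)$.

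\paragraph{Step 4: integration by parts.}
Let $\zeta=M^{-1}\partial F$ and $f\in C_b^1(\R^2)$. Then $\nabla f(F)\cdot\partial F=\zeta\cdot\nabla_\xi[f(F)]$. Integrating by parts in $\xi$ gives
\begin{equation}\label{eq:ibp}
\partial\,\E_\Q[\cE f(F)]=\E_\Q[\cE\,\cW f(F)],\qquad
\cW=\partial\log\cE-\zeta\cdot\nabla_\xi\log(\rho_2\cE)-\dive_\xi\zeta .
\end{equation}
There are no boundary terms, because $\rho_2$ is Gaussian or vanishes on the boundary of its support. The set $\{\cE=0\}$ does not contribute, since the derivatives of $\cE=(\cE^{1/4})^4$ vanish there.

The variable $\nabla\log\rho_2(\xi)$ lies in $L^8(\Q)$, so it is bounded in $L^4(\P)$. Step 3 and H\"older's inequality, with $\frac14+\frac18<\frac25$, yield
\[
\|\cW\|_{L^{5/2}(\P)}\le Cw(x).
\]
These bounds justify \eqref{eq:ibp} in integrated form along segments in $\theta$, and the integrated identity extends to bounded measurable $f$. We let $s_1^{(1)}$ be the vector of conditional expectations $\E_\P[\cW\mid F]$. Only $\cE$ depends on $\eta$, and differentiating it gives the stated formula for $s_1^{(2)}$.

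\paragraph{Step 5: convergence.}
The frozen model is obtained from the same construction. In the equation for $U$ one evaluates all coefficients at $x$, takes $K_\pm=\kappa_\pm$ and $k=1$, replaces the drift coming from $a$ by $a(x;\beta)-a(x;\beta^*)$, and drops the jumps in Case B. Steps 2--4 apply to it, so it has a score with the asserted moment bound.

Now let $\theta_n\in\Theta_n$ and $x_n\to x$, and use the same noise for all $n$. In Case B this is done by a time change of $N$. Then $\sup_t|X_t-x|\to0$ in $\Q$-probability. The drift of $U$ that comes from $a$ is at most $C\Delta|U|+C\delta_nw(x_n)$. The $U$-derivatives of the coefficients, and the terms in $\cE$ and its derivatives that come from $k$, also tend to zero. Each of them either carries a factor $r$, $r\log r$ or $\Delta$, or is integrated against an intensity of order $\Delta$.

In Case B the jump integral in $U$ tends to zero in probability. Indeed, the marks $|z|\le\epsilon$ contribute a variance of at most $C\int_{|z|\le\epsilon}z^2d\nu$. Larger marks are absent with probability tending to one, and their compensator is $O(\sqrt\Delta)$. All remaining coefficients and their derivatives converge to the frozen ones.

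After stopping, \eqref{eq:kunita} therefore shows that $F$, $\cE$ and all the derivatives occurring in \eqref{eq:ibp} converge in $\Q$-probability to their frozen versions. Since $\E_\Q|\cE\cW|^{3/2}\le\E_\P[\cE^{1/2}|\cW|^{3/2}]$ is bounded, both $\cE$ and $\cE\cW$ converge in $L^1(\Q)$.

Let $H$ be a fixed bounded functional of the noise with a bounded $\xi$-gradient. Integration by parts and \eqref{eq:M} give
\[
\big|\E_\Q[H\,\partial_jf(F)]\big|\le C_H\|f\|_\infty ,\qquad j=1,2,
\]
uniformly in $n$. The measures $\E_\Q[H;F\in\cdot\,]$ thus have densities that are bounded in $BV(\R^2)$. They are tight and converge weakly, so they converge in total variation by the compactness of the embedding of $BV$ into $L^1_{\rm loc}$. Functionals $H$ of this kind are dense in $L^1(\Q)$. Hence $\E_\Q[\cE;F\in\cdot\,]$ and $\E_\Q[\cE\cW;F\in\cdot\,]$ also converge in total variation.

The same argument, with $n$ fixed and $\theta$ varying, shows that the derivative of the law is continuous in total variation, and this includes the $\eta$-directions. This proves the differentiability assertion.

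It remains to pass from $F=(A_1,U_1)$ to $(A_1,B_1)$. We have
\[
B_1=\frac{\Lambda(\Psi_\Delta(x)+rU_1)-\Lambda(\Psi_\Delta(x))}r-\frac{\psi(\Lambda(x)+rA_1)-\psi(\Lambda(x))}r .
\]
This defines a diffeomorphism that does not depend on $\theta$ and converges in $C^1_{\rm loc}$ to the linear map $(A,U)\mapsto(A,U-A)$. Such changes of variables preserve $L^1$ convergence of densities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
We work in the frozen model and write $s_i$ for the score of $(A_i,B_i)$. The scores of independent blocks add up, and passing to a statistic cannot increase information. Hence $(\si_m)$ is superadditive, $(\si^+_m)$ is subadditive, and $\tr\si_m^+\le m\,\E^x|s_1|^2\le Cm\,w(x)^2$. By Fekete's lemma it remains to bound $\tr(\si_m^+-\si_m)$.

The pair $(A_1,B_1)$ has an integrable characteristic function, and thus a continuous density $p$. Put $O=(0,\infty)$ if $\kappa_-\equiv0$ and $\alpha<1$, and $O=\R$ otherwise. The support of $p$ is the closure of $O^2$. This is clear in Case B. In Case S it follows by separating small and large jumps, because the L\'evy measure of the pair charges all the directions $(1-t,t)$, $0<t<1$. By infinite divisibility, $p$ is the convolution of two such densities, each of which is positive on an open dense subset of $O^2$. Hence $p>0$ on $O^2$.

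Fix one coordinate of the score. With $Z=(Z_2,\dots,Z_m)$ and $S=\sum_{i\le m}s_i$, put
\[
\tilde S=\E^x[S\mid A_1,Z,B_m]-\E^x[S\mid Z].
\]
The corresponding diagonal entry of $\si_m^+-\si_m$ is $\E^x\tilde S^2$. Let primes denote a second copy of the hidden variables, conditionally independent of the first given $Z$. Then
\begin{equation}\label{eq:copy}
\E^x\tilde S^2=\sum_{i=1}^m\E^x[s_i\tilde S]=\frac12\sum_{i=1}^m\E^x\big[(s_i-s_i')(\tilde S-\tilde S')\big].
\end{equation}

Given $Z$, the free variables of the first copy are $A_1,B_1,\dots,B_m$, since $A_i=Z_i-B_{i-1}$ for $i\ge2$. The joint conditional density of the two copies is proportional to $\prod_iq_i$, where
\[
q_i=p(A_i,B_i)\,p(A_i',B_i'),\qquad\tilde q_i=p(A_i,B_i')\,p(A_i',B_i).
\]
Given both copies, declare each $i$ to be a \emph{cut}, independently, with probability $1\wedge(\tilde q_i/q_i)$. The joint density of the two copies and the set $\mathcal C$ of cuts is then proportional to
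\begin{equation}\label{eq:cuts}
\prod_{i\in\mathcal C}(q_i\wedge\tilde q_i)\prod_{i\notin\mathcal C}(q_i-\tilde q_i)_+ .
\end{equation}

Fix $i$, and suppose that there are cuts on both sides of $i$. Let $j<i<j'$ be the nearest ones, and interchange $B_l$ with $B_l'$ for $j\le l<j'$. This interchanges $q$ and $\tilde q$ at $j$ and at $j'$, and it leaves $q$ and $\tilde q$ unchanged elsewhere. It therefore preserves \eqref{eq:cuts}. It also leaves $A_1,A_1',B_m,B_m'$ unchanged, and hence $\tilde S-\tilde S'$, while it reverses the sign of $s_i-s_i'$. The event that there are cuts on both sides of $i$ thus contributes nothing to the $i$th term of \eqref{eq:copy}.

Choose a compact square $K\subset O^2$ such that $(A_1,B_1)\notin K$ with probability at most $1/8$. If both copies lie in $K$ at step $l$, then $l$ is a cut with conditional probability at least $\epsilon=(\min_Kp/\max_Kp)^2>0$. Unconditionally, each copy is an independent and identically distributed sequence. So among $N$ given steps, except with probability $2e^{-cN}$, each copy leaves $K$ at most $N/4$ times. The probability that none of these steps is a cut is therefore at most $2e^{-cN}+(1-\epsilon)^{N/2}$. H\"older's inequality with exponents $5/2$, $2$ and $10$ now gives, for some $c'>0$,
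\[
\E^x\tilde S^2\le C\|s_1\|_{5/2}\,\|\tilde S\|_2\sum_{i=1}^m\big(e^{-c'i}+e^{-c'(m-i)}\big).
\]
Hence $\|\tilde S\|_2$ is bounded in $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:erg}]
Proposition~\ref{prop:one}, used with a fixed small $\Delta$ that divides $t$, shows that $P^\theta_t(x,\cdot)$ is continuous in $\theta$. Condition~\ref{cond:erg} transfers the continuity to $\mu_\theta$. This proves (a).

Condition~\ref{cond:erg} also implies that $\mu_\theta(\cV)\le C$ and $\sup_t\E\,\cV(X_t)\le C$. By the Cauchy--Schwarz inequality it gives $|P_t^\theta f-\mu_\theta(f)|\le C\cV^{1/2}e^{-\lambda t/2}$ for $|f|\le\cV^{1/2}$. The product of two summands in (b) at lag $j$ therefore has expectation at most $Ce^{-\lambda j\tau/2}$ in absolute value, and (b) follows.

In (c) we have $\sup_x|f_n-f|/\cV^{1/2}\to0$, so we may replace $f_n$ by $f$. The first two averages are then handled by (a) and (b), since $n\Delta\to\infty$. For the third, Lemma~\ref{lem:path}(a) shows that $\hat X_{lm}-X_{lm\Delta}\to0$ in probability, uniformly in $l$, and that $w(\hat X_{lm})^2$ is uniformly integrable.
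\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We first analyse one block, then choose the test functions, and then control the prediction error. The last two steps sum over the blocks.

\paragraph{Step 1: one block.}
Start the process at $x$, and define
\[
\Sigma_0^{(1)}=\E\Big[\sum_{i\le m}s_i^{(1)}\,\Big|\,Y_1,\dots,Y_m,X_{m\Delta}\Big],\qquad\Sigma_0^{(2)}=\sum_{i\le m}s_i^{(2)},\qquad\Sigma_0=\big(\Sigma_0^{(1)},\Sigma_0^{(2)}\big).
\]
The conditioning variables are equivalent to $(A_1,Z_2,\dots,Z_m,B_m)$. Let $\Sigma^x$ be the score of this vector in the frozen model, and let $Z=(Z_2,\dots,Z_m)$.

Let $\theta_n\in\Theta_n$ and $x_n\to x$. Then $X_{i\Delta}\to x$ in probability for $i\le m$, so Proposition~\ref{prop:one} applies at each step. By induction, the law of $(A_i,B_i)_{i\le m}$ converges in total variation, and so does the same law weighted by $\sum_is_i^{(1)}$. Both statements pass to the linear image $(A_1,Z,B_m)$. Now $\Sigma_0^{(1)}$ is the ratio of the two resulting densities, and it is bounded in $L^{5/2}$. Therefore the first and second moments of $(\Phi_0^{(1)},\Sigma_0^{(1)})$ converge to those of $(g_1(x,Z),\Sigma^x)$.

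For the second components, consider a jump of size $y$ at time $t\Delta$. It adds $(1-t)_+y$ to $Y_1$ and $((m-t)\wedge1)y$ to $Y_m$. Put
\[
g_2^x(t,y)=g_2\big(x+(1-t)_+y,\ [(m-t)\wedge1-(1-t)_+]\,y\big),\qquad 0\le t\le m .
\]
This function vanishes for small $|y|$, and it equals $g_2(x,y)$ for $1\le t\le m-1$. We claim that
\[
\E\Big|g_2(Y_1,Y_m-Y_1)-\sum_{t\le m}g_2^x(t,X_{t\Delta}-X_{t\Delta-})\Big|^p=o(\Delta),\qquad p=1,2 .
\]
Indeed, on the good event of Lemma~\ref{lem:path}(b) with a small $\delta$, the difference is $O(\delta)$. It vanishes there unless a jump exceeds a fixed size determined by $g_2$, which has probability $O(\Delta)$. The complementary event contributes $o(\Delta)$. Letting $\delta\to0$ proves the claim.

The isometry for compensated jump integrals and dominated convergence now show that the second moments of $(\Phi_0^{(2)},\Sigma_0^{(2)})$ converge to those of the pair
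\[
\big(g_2^x(t,c(x,z)),\ \partial_\eta\log k(x,z)\big)\quad\text{in}\quad L^2\big([0,m]\times\R,\ dt\otimes k\,\nu_{\gamma^*}(x,dz)\big).
\]
They also show that $\pi^{(2)}_{\theta_n}/\sqrt\Delta$ converges continuously.

Both $\Phi_0^{(2)}$ and $\Sigma_0^{(2)}$ are bounded in $L^2$ and tend to zero in probability. For the latter, separate small and large marks as in Step 5 of the proof of Proposition~\ref{prop:one}. The first components are uniformly square integrable, so all mixed moments of a first and a second component tend to zero.

Lemma~\ref{lem:path}(a) gives $\P_{\theta,x}(\Phi_0^{(2)}\ne0)\le C\Delta$ uniformly in $x$, because $g_2$ has compact support away from $y=0$. Consequently
\begin{equation}\label{eq:dom}
\E_{\theta,x}\big(|\Phi_0|^2+|\Sigma_0|^2\big)\le Cw(x)^2,\qquad|\pi_\theta^{(1)}|\le C,\qquad|\pi_\theta^{(2)}|\le C\sqrt\Delta .
\end{equation}

\paragraph{Step 2: choice of $g_2$, $m$ and $g_1$.}
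Write $\mu=\mu_{\theta^*}$, and let $\epsilon>0$. Since $c(x,\cdot)$ is injective, $\partial_\eta\log k$ is a function of $x$ and the jump size. Choose $g_2$ such that
\[
\iint\big|g_2(x,c(x,z))-\partial_\eta\log k\big|^2\,k\,\nu_{\gamma^*}(x,dz)\,\mu(dx)\le\epsilon^2 .
\]
The limit of $m^{-1}\E|\Phi_0^{(2)}-\Sigma_0^{(2)}|^2$ then has $\mu$-integral at most $\epsilon^2+C(g_2)/m$, where the last term comes from the two end intervals.

By Lemma~\ref{lem:swap} and dominated convergence, $m^{-1}\mu(\tr(\si_m^+-\si_m))\to0$. Choose $m$ so large that this quantity and $C(g_2)/m$ are both at most $\epsilon^2$. Then choose $g_1\in C_c^\infty$ within distance $\epsilon$ of $\E^x[\Sigma^x\mid Z]$ in $L^2(\mu(dx)\P^x(dZ))$.

In Case B, replace $g_1(x,z)$ by $g_1(x,z)-\E^xg_1(x,Z)$. This does not increase the distance. It also preserves the required smoothness, because $Z$ is $b(x;\gamma^*)$ times a fixed Gaussian vector. With these choices,
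\begin{equation}\label{eq:choice}
\frac1m\int\lim\E_x|\Phi_0-\Sigma_0|^2\,\mu(dx)\le4\epsilon^2,\qquad
\Big|\frac1m\int\lim\E_x[\Sigma_0\Sigma_0^T]\,\mu(dx)-\cI(\theta^*)\Big|\le C\epsilon^2 .
\end{equation}

\paragraph{Step 3: the prediction error.}
Write $\pi=\pi_{\theta_n}$ and $e_n(x)=\E_{\theta_n,x}[\pi(X_\Delta)-\pi(\hat X_1)]$. We show that
\begin{equation}\label{eq:en}
\sup_x\frac{|e_n(x)|}{\cV(x)^{1/2}}=o(\sqrt\Delta).
\end{equation}
It suffices to prove that $e_n/\sqrt\Delta\to0$ locally uniformly and that $|e_n|\le C\sqrt\Delta\,w^2$.

Put $\fd=\sup_{t\le\Delta}|X_t-\Psi_t(x)|$. Both $X_\Delta$ and $\hat X_1$ lie within $C\fd$ of $\Psi_\Delta(x)$. By Lemma~\ref{lem:path}(a), $\E(\fd\wedge1)\le C\sqrt\Delta\,w(x)$, and $\P(\fd>1)=O(\Delta)$ locally uniformly in $x$. For the component $\pi^{(2)}$ the claim follows at once, because $\pi^{(2)}/\sqrt\Delta$ is bounded and converges continuously. For $\pi^{(1)}=\E_\Q[\cE\Phi_0^{(1)}]$ we use the construction in the proof of Proposition~\ref{prop:one}.

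\emph{Case B.} On $[0,m\Delta]$, the suprema of $|\partial_xX-1|$ and $|\partial_x^2X|$ have second moments of order $\Delta$ under $\P$, by \eqref{eq:kunita}. Since $r=\sqrt\Delta$ and $\psi'-1,\psi''=O(\Delta)$, the first two $x$-derivatives of $Y_1$ and of the $Z_i$ are bounded in $L^2(\P)$. Together with the bounds on $\cE^{1/4}$, this shows that $\pi^{(1)}$ has a uniformly bounded second derivative.

By the centring of $g_1$, we have $\pi^{(1)}\to0$ locally uniformly. Interpolation shows that the first derivative of $\pi^{(1)}$ is uniformly bounded and tends to zero locally uniformly. Hence $|e_n^{(1)}|\le C\sqrt\Delta\,w$ everywhere. On compact sets,
\[
|e_n^{(1)}|\le o(1)\,\E(\fd\wedge1)+C\,\P(\fd>1)=o(\sqrt\Delta).
\]

\emph{Case S.} Fix $p$ with $\alpha^*/2<p<\alpha^*\wedge1$, and take $\alpha_1\in(p,\alpha^*)$ in the construction. Let $\Upsilon$ be the sum of $|v|$ over the points of $N_0$. It has $\Q$-moments of all orders below $\alpha_1$. Given $N_0$, the $L^2(\Q)$ norm of $\sup_t|U_t|$ is at most $C(w(x)+\Upsilon)$.

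The same bound holds for $\sup_t|\partial_xU_t|$. Indeed, the only source term in its equation that is not obviously bounded is a bounded multiple of
\[
\frac\Delta r\big|\partial_xa(\Psi+rU;\beta)-\partial_xa(\Psi;\tilde\beta)\big|\le C(1+|U|).
\]
Let $\bar U_i$ be the average of $U$ over the $i$th interval, and put $y=\Lambda(\Psi_{(i-2)\Delta}(x))$. Then
\[
Z_i=\bar U_i-\frac{\psi(y+r\bar U_{i-1})-\psi(y)}r .
\]
So the bound holds also for $\partial_xZ_i$, and likewise for $\partial_xY_1$.

For starting points with $|x-x'|\le1$, the conditional $L^2$ distance between the two values of $\Phi_0^{(1)}$ is therefore at most
\[
C\min\{1,\ |x-x'|(w(x)+\Upsilon)\}\le C|x-x'|^p(w(x)+\Upsilon)^p .
\]
Since $\cE$ and $\partial_x\cE$ have bounded moments of all orders, H\"older's inequality gives
\[
|\pi^{(1)}(x)-\pi^{(1)}(x')|\le Cw(x)|x-x'|^p .
\]
Finally $\fd=r\sup_{t\le1}|U_t|$, so $\E\,\fd^p\le Cw(x)r^p$. Hence $|e_n^{(1)}|\le Cw^2r^p$, and $r^p=o(\sqrt\Delta)$ because $p>\alpha^*/2$. This proves \eqref{eq:en}.

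\paragraph{Step 4: approximation of the score.}
Write
\[
T_n(\theta_n)=M_n+n^{-1/2}\sum_lD_l,\qquad M_n=n^{-1/2}\sum_l\big[\Phi_l-\pi(X_{lm\Delta})\big],
\]
where $D_l=\pi(X_{lm\Delta})-\pi(\hat X_{lm})$ and the sums run over $1\le l<n_m$.

The variables $D_l-e_n(X_{(lm-1)\Delta})$ are martingale differences. Their average variance tends to zero by Lemma~\ref{lem:erg}(c), because $\pi$ is bounded and converges continuously. By \eqref{eq:en} and Lemma~\ref{lem:erg}(b),
\[
\E\Big|\sum_l\big[e_n(X_{(lm-1)\Delta})-\mu_{\theta_n}(e_n)\big]\Big|^2=o(\Delta)\,\frac{n_m}{m\Delta}=o(n).
\]
Thus, for every admissible initial law, $T_n(\theta_n)-M_n$ differs by $o(1)$ in $L^2$ from the constant $n^{-1/2}(n_m-1)\mu_{\theta_n}(e_n)$. Applying this also to the initial point $0$, we obtain
\begin{equation}\label{eq:GM}
\E|G_n(\theta_n)-M_n|^2\to0 .
\end{equation}

Let $\Sigma_l$ be the analogue of $\Sigma_0$ for block $l$, and put $\bar S_n=n^{-1/2}\sum_l\Sigma_l$. By the Markov property, $S_n(\theta_n)=\E[\bar S_n\mid Y_1,\dots,Y_n]+o(1)$ in $L^2$, the error coming from the at most $2m$ omitted intervals.

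The difference $M_n-\bar S_n$ is a sum of martingale differences. Step 1, \eqref{eq:dom}, \eqref{eq:choice} and Lemma~\ref{lem:erg}(c) give $\limsup\E|M_n-\bar S_n|^2\le4\epsilon^2$. Since $G_n$ is a function of the data, \eqref{eq:GM} and the conditional Jensen inequality yield \eqref{eq:key1} when $2\epsilon\le\varepsilon$.

It also follows that $\limsup\|S_n-\bar S_n\|_2\le4\epsilon$. By \eqref{eq:choice}, every limit point of $\E[S_nS_n^T]$ is within $C\epsilon$ of $\cI(\theta^*)$, where $C$ does not depend on $\epsilon$. As $S_n$ does not depend on our choices, $\E[S_nS_n^T]\to\cI(\theta^*)$. A limit that is attained along all sequences $\theta_n\to\theta^*$ is continuous in $\theta^*$.

\paragraph{Step 5: the slope.}
By \eqref{eq:onescore}, $\partial_{\theta^T}\pi_\theta(x)R_n=\E_{\theta,x}[\Phi_0\Sigma_0^T]$. By Step 1 this is bounded by $Cw^2$ and converges continuously to a limit $\dot\pi(x)$, uniformly over $\theta\in\Theta_n$. Put $\Gamma=\mu(\dot\pi)/m$. Then $|\Gamma-\cI(\theta^*)|\le C\epsilon$ by \eqref{eq:choice} and the Cauchy--Schwarz inequality. Lemma~\ref{lem:erg}(c) gives
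\[
\E\sup_{\theta\in\Theta_n}\big|\partial_{\theta^T}T_n(\theta)\varphi_n+\Gamma\big|\to0 .
\]
For the centring constant, the product rule and \eqref{eq:S} give
\[
\partial_{\theta^T}\big[\E_{\theta,0}T_n(\theta)\big]\varphi_n=\E_{\theta,0}\big[G_n(\theta)S_n(\theta)^T\big]+\E_{\theta,0}\big[\partial_{\theta^T}T_n(\theta)\varphi_n\big].
\]
Along any sequence $\theta\in\Theta_n$, the second term tends to $-\Gamma$. By \eqref{eq:GM}, the first equals $\E[M_n\bar S_n^T]+o(1)$, which tends to $\Gamma$. The derivative of the centring constant is thus negligible, uniformly on $\Theta_n$. Hence \eqref{eq:key2} holds when $\epsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LAN}]
Take $\tth_n=\theta$, and put $\theta_t=\theta+t\varphi_nh_n$ for $0\le t\le1$. It follows from \eqref{eq:HF} that $\sup_td_n(\theta_t,\theta)\to0$. Let $P_t$ be the law of the data under $\theta_t$ with the fixed initial law $\mu_\theta$, and let $E_t$ be the corresponding expectation. By Lemma~\ref{lem:erg}(a), $\|P_1-\P^n_{\theta_1}\|_{TV}\to0$, so it suffices to study $P_1$.

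Put $v=h^T\cI(\theta)h$. For each $\varepsilon>0$, \eqref{eq:key1} and the integrated form of \eqref{eq:key2} give
\[
\limsup_n\sup_tE_t\big|h_n^TS_n(\theta_t)-h^TG_n(\theta)+tv\big|\le C\varepsilon .
\]
Letting $\varepsilon$ decrease slowly with $n$, we obtain statistics $H_n$ such that
\begin{equation}\label{eq:H}
\sup_tE_t\big|h_n^TS_n(\theta_t)-H_n+tv\big|\to0 .
\end{equation}
In particular, $H_n$ is tight under each $P_t$, and $H_n-h^TS_n(\theta)\to0$ in $P_0$-probability.

Fix $K>0$ and a statistic $f$ with $|f|\le1$, and put $f_t=f\,\one_{\{|H_n|\le K\}}\exp(-tH_n+t^2v/2)$. Then
\[
\frac d{dt}E_tf_t=E_t\big[f_t\,\big(h_n^TS_n(\theta_t)-H_n+tv\big)\big],
\]
which tends to zero uniformly in $f$ and $t$ by \eqref{eq:H}. The exponential factor is bounded above and below on $\{|H_n|\le K\}$. Integrating in $t$ therefore gives, for every $t\in[0,1]$,
\begin{equation}\label{eq:tilt}
\big\|\one_{\{|H_n|\le K\}}\big(P_t-e^{tH_n-t^2v/2}P_0\big)\big\|_{TV}\to0 .
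\end{equation}
For $t=1$, this and tightness yield the expansion of the log-likelihood ratio.

Let $Q$ be a weak limit point of the law of $H_n$ under $P_0$. Taking total masses in \eqref{eq:tilt} and then letting $K\to\infty$, we obtain $\int e^{tu}Q(du)=e^{t^2v/2}$ for $0\le t\le1$. Hence $Q=\mathcal N(0,v)$. The Cram\'er--Wold device completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
By compactness it suffices to consider true values $\theta_n\to\theta^*$. Let $(f_l,t_l)$ enumerate all pairs consisting of a positive rational $t_l$ and a function $f_l$ from a countable measure-determining class of Lipschitz functions on $\R^2$ that are bounded by one. With $i_l=\lfloor t_l/\Delta\rfloor$, put
\[
C_n^{(1)}(\theta)=\sum_l2^{-l}\Big|\E_\theta f_l(X_0,X_{t_l})-\frac1n\sum_{i\le n-i_l}f_l(Y_i,Y_{i+i_l})\Big| .
\]
By Condition~\ref{cond:erg} and Lemmas~\ref{lem:path}(a) and~\ref{lem:erg}(a), each empirical mean converges in probability to $\E_{\theta^*}f_l(X_0,X_{t_l})$. Thus $C_n^{(1)}$ converges uniformly in probability to a continuous function. The limit vanishes only at $\theta^*$, because a stationary Markov law is determined by its two-dimensional distributions. In Case B a minimizer of $C_n^{(1)}$ is consistent, and this is all that is required.

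In Case S, let $Z_i(\theta)$ be the residual \eqref{eq:Z} with working value $\theta$. Let $\Pi_\theta$ be the law of $(x,Z_2)$, where $x\sim\mu_\theta$ and $Z_2$ follows the frozen model at $(x,\theta)$. This law is weakly continuous in $\theta$. Let $C_n^{(2)}(\theta)$ be the bounded Lipschitz distance between $\Pi_\theta$ and the empirical law of the pairs $(Y_{i-1},Z_i(\theta))$. Take $\check\theta_n$ to be a measurable minimizer of $C_n^{(1)}+C_n^{(2)}$ over $\Theta$.

For a bounded Lipschitz function $f$, Proposition~\ref{prop:one} shows that $\E_{\theta_n,x}f(Y_1,Z_2(\theta_n))$ converges continuously to $\E^xf(x,Z_2)$. Subtract these conditional means, treat even and odd indices separately, and apply Lemma~\ref{lem:erg}(c). This gives $C_n^{(2)}(\theta_n)\to0$ in probability. Therefore $\check\theta_n\to\theta^*$ in probability, and the empirical laws for both $\theta_n$ and $\check\theta_n$ converge to $\Pi_{\theta^*}$. Passing to a subsequence, we may assume that all this holds almost surely, and we fix a sample point.

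The derivative of $\psi(y)$ with respect to the working drift parameter is $\Delta\partial_\beta a(y;\beta)+O(\Delta^2)$, locally uniformly in $y$. Hence
\[
Z_i(\check\theta_n)=\rho_nZ_i(\theta_n)-\tau_n\big[u_n^T\partial_\beta a(Y_{i-1};\beta^*)+o(1)\big],
\]
where $o(1)$ is locally uniform in $Y_{i-1}$, $u_n$ is a unit vector, and
\[
\rho_n=\frac{r_n(\theta_n)}{r_n(\check\theta_n)},\qquad\tau_n=\frac{\Delta|\check\beta_n-\beta_n|}{r_n(\check\theta_n)} .
\]
Suppose that $\rho_n+\tau_n\to\infty$ along a subsequence. Dividing by this sum, we find $\rho,\tau\ge0$ with $\rho+\tau=1$ and a unit vector $u$ such that $\rho Z_2=\tau u^T\partial_\beta a(x;\beta^*)$ almost surely under $\Pi_{\theta^*}$. This is impossible. If $\rho>0$, it contradicts the existence of a conditional density of $Z_2$. If $\rho=0$, it contradicts the non-singularity of $\cI(\theta^*)$.

So $(\rho_n,\tau_n)$ is bounded. For any limit point $(\rho,\tau,u)$, the variables $\rho Z_2-\tau u^T\partial_\beta a(x;\beta^*)$ and $Z_2$ have the same conditional law given $x$. A non-degenerate law is invariant under no non-decreasing affine map other than the identity. Thus $\rho=1$ and $\tau=0$. Finally, $\rho_n\to1$ means that $|\log\Delta|\,|\check\alpha_n-\alpha_n|\to0$. Together with $\tau_n\to0$ this gives $d_n(\check\theta_n,\theta_n)\to0$.
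\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
By continuity and compactness, $\cI^{-1}$ is bounded on $\Theta$, and $\E_\theta|S_n(\theta)|^2$ is bounded for large $n$. The constants below do not depend on the small number $\varepsilon>0$, which we now fix.

Proposition~\ref{prop:key} holds along all localizing sequences. For each $\theta^*$, the bounds \eqref{eq:key1} and \eqref{eq:key2} therefore hold with $2\varepsilon$ in place of $\varepsilon$ for all large $n$, all $\tth$ in a fixed neighbourhood of $\theta^*$, and sets $\{d_n(\cdot,\tth)\le\delta^*\}$ of a fixed radius. Otherwise we could construct a localizing sequence that violates the proposition.

Cover $\Theta$ by finitely many such neighbourhoods. We obtain a number $\delta\le\varepsilon$ and a rule that assigns to each $\tth\in\Theta$ one of finitely many triples $(m,g_1,g_2)$. For large $n$, and uniformly over true values $\theta$ in $\Theta(\tth)=\{\theta':d_n(\theta',\tth)\le\delta\}$,
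\begin{equation}\label{eq:unif}
\|G_n(\theta)-S_n(\theta)\|_2\le C\varepsilon,\qquad\E_\theta\sup_{\theta'\in\Theta(\tth)}\big|\partial_{\theta^T}G_n(\theta')\varphi_n(\theta)+\cI(\theta)\big|\le C\varepsilon .
\end{equation}
Here we have used the continuity of $\cI$ and the relation $R_n(\theta)^{-1}R_n(\tth)=\mathrm{Id}+O(\delta)$ to replace the norming at $\tth$ by the norming at $\theta$.

We use Le Cam's discretization device. With a small constant $c>0$, round $\check\theta_n$ to a point $\tth$ of a grid in $\Theta$ as follows. First round $\alpha$, with mesh of order $c\delta/|\log\Delta|$. Then round $\beta$, with mesh of order $c\delta/(1+\Delta/r)$, where $r$ is computed from the rounded index. Round the other coordinates with mesh of order $c\delta$. By Lemma~\ref{lem:pilot}, with probability tending to one uniformly in $\theta$, the point $\tth$ is one of at most $3^d$ deterministic points, all of which satisfy $d_n(\theta,\tth)\le\delta/2$. Let $\hat\theta_n^\varepsilon$ be a measurable minimizer of $|G_n|$ over $\Theta(\tth)$.

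Apply Markov's inequality and \eqref{eq:unif} to each of the $3^d$ points. Outside an event of probability $C\sqrt\varepsilon+o(1)$, we then have
\[
|G_n(\theta)|\le\varepsilon^{-1/4},\qquad|G_n(\theta)-S_n(\theta)|\le\sqrt\varepsilon,
\]
and the supremum in \eqref{eq:unif} is at most $\sqrt\varepsilon$. The set $\Theta(\tth)$ is convex. Hence, whenever $\theta+\varphi_n(\theta)h\in\Theta(\tth)$,
\[
\big|G_n(\theta+\varphi_n(\theta)h)-G_n(\theta)+\cI(\theta)h\big|\le\sqrt\varepsilon\,|h| .
\]
For large $n$ the point corresponding to $h=\cI(\theta)^{-1}G_n(\theta)$ lies in $\Theta(\tth)$, and there $|G_n|\le C\varepsilon^{1/4}$. The same bound holds at the minimizer. By the last display, $\hat h=\varphi_n(\theta)^{-1}(\hat\theta_n^\varepsilon-\theta)$ satisfies first $|\hat h|\le C\varepsilon^{-1/4}$, and then
\[
|\hat h-\cI(\theta)^{-1}S_n(\theta)|\le C\varepsilon^{1/4}.
\]
All these statements are uniform in $\theta\in\Theta$. We may therefore choose $\varepsilon_n\to0$ so slowly that $\hat\theta_n=\hat\theta_n^{\varepsilon_n}$ has the asserted expansion. Regularity follows from Theorem~\ref{thm:LAN} and Le Cam's third lemma.
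\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
(a) Repeat the proof of Proposition~\ref{prop:key} with $m=1$, $\hat X_l=X_{l\Delta}$, $\Sigma_0^{(1)}=\E[s_1^{(1)}\mid X_\Delta]$ and
\[
\Phi_0=\Big(g_1\big(X_0,\ r^{-1}[X_\Delta-\Psi_\Delta(X_0)]\big),\ \Delta^{-1/2}g_2(X_0,X_\Delta-X_0)\Big).
\]
The normalized increment is the variable $U_1$ in the proof of Proposition~\ref{prop:one}. Its law and its weighted law were shown there to converge to those of $L_1$. There are no end effects and there is no prediction error, so Lemma~\ref{lem:swap} and Step 3 are not needed. We obtain Proposition~\ref{prop:key} with $\cJ$ in place of $\cI$, and the proof of Theorem~\ref{thm:LAN} applies without change.

A direction is null for a Fisher information precisely when the characteristic function has derivative zero in that direction. For $L_1$ this means that the drift and $b$, or the drift, $\alpha$ and $\kappa_\pm$, have derivative zero. The direction is then null for $\si$ too. Conversely, $\si_2\le2\si$ by Lemma~\ref{lem:swap}. The variable $Z_2$ has the same drift and index as $L_1$, while its variance or its intensities are multiplied by $2/(1+\alpha)$. So a null direction for $\si$ is null for $\si_2$, and hence for $\sj$. Integrating with respect to $\mu_\theta$ proves the last assertion of (a).

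(b) In the frozen model, $(Z_2,\dots,Z_m)$ is Gaussian. Its mean is the drift times the vector $\one$ of ones, and its covariance is $b^2\Gamma$, where $\Gamma$ is tridiagonal with entries $\frac16,\frac23,\frac16$. The eigenvalues of $\Gamma$ lie in $[\frac13,1]$, and $\Gamma\one=\one$ except in the two end coordinates. Hence $\one^T\Gamma^{-1}\one=m+O(1)$. The information about $\log b$ is $2(m-1)$, and the mean and scale parameters are orthogonal. This gives the formula for $\si$, which is also the information in $L_1$.

(c) Under $L\mapsto-L$, the scores for $\beta$ are odd and those for $\gamma$ are even. This gives the orthogonality. By scaling, $\mathsf e(\alpha)=\si_\alpha/\sj_\alpha$, where $\si_\alpha$ and $\sj_\alpha$ are the informations about the drift when $\E e^{iuL_1}=e^{-|u|^\alpha}$. The variable $Z_2$ has the law of $(2/(1+\alpha))^{1/\alpha}L_1$, so the lower bound follows from $\si_2\le2\si$.

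For the upper bound, let $p$ be the density of $L_1$. Since $p\le p(0)$, Plancherel's identity gives
\begin{equation}\label{eq:jlow}
\sj_\alpha\ge\frac{\int(p')^2}{p(0)}=\frac{\int u^2e^{-2|u|^\alpha}du}{\int e^{-|u|^\alpha}du}=2^{-3/\alpha}\,\frac{\Gamma(3/\alpha)}{\Gamma(1/\alpha)} .
\end{equation}

Next write $L$ as a Brownian motion time-changed by a subordinator $S$ with $\E e^{-\lambda S_t}=\exp\{-t(2\lambda)^{\alpha/2}\}$. By \eqref{eq:frozen}, $Z_i=\int\phi_i\,dL$, where $\phi_i$ is the hat function centred at $i-1$. Revealing $S$ can only increase the information. Given $S$, the vector $(Z_2,\dots,Z_m)$ is Gaussian with covariances $\int\phi_i\phi_j\,dS$, and its information about the drift is
\begin{equation}\label{eq:var}
\sup_{f\in\R^{m-1}}\Big\{2\sum_if_i-\int\Big(\sum_if_i\phi_i\Big)^2dS\Big\}.
\end{equation}

Fix an integer $K\ge3$, and divide $[i-1,i]$ into $K$ equal cells. Let $\lambda_i$ be the third largest of their $S$-masses. Among the three heaviest cells, two are at distance at least $1/K$ from each other. Every affine function $f$ therefore satisfies
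\[
\int_{i-1}^if^2\,dS\ge c_K\lambda_i\big[f(i-1)^2+f(i)^2\big],
\]
with $c_K>0$ depending only on $K$. Consequently \eqref{eq:var} is at most $c_K^{-1}\sum_i(\lambda_{i-1}+\lambda_i)^{-1}$, and $\si_\alpha\le c_K^{-1}\E(\lambda_1+\lambda_2)^{-1}$.

By Markov's inequality, a given cell has mass at most $s$ with probability at most $e\cdot\exp\{-K^{-1}(2/s)^{\alpha/2}\}$. If $\lambda_1+\lambda_2\le s$, then at least $K-2$ cells in each of the two intervals have mass at most $s$. Hence
\[
\si_\alpha\le C_K\int_0^\infty\exp\big\{-(2-4/K)(2t)^{\alpha/2}\big\}\,dt\le C_K\,(2-4/K)^{-2/\alpha}\,\Gamma(1+2/\alpha),
\]
where $C_K$ does not depend on $\alpha$. By Stirling's formula, $\Gamma(j/\alpha)^\alpha\sim(j/(e\alpha))^j$ as $\alpha\to0$. Combining the last bound with \eqref{eq:jlow}, we obtain
\[
\limsup_{\alpha\to0}\mathsf e(\alpha)^\alpha\le\frac{4}{(2-4/K)^2}\cdot\frac8{27}.
\]
It remains to let $K\to\infty$.
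\end{proof}

\section{Concluding remarks and extensions}\label{sec:concl}

Our conditions require the coefficient of the dominant noise to be bounded and bounded away from zero. They therefore exclude the square-root process and some of the other diffusions covered by \cite{js26}. In Case B we also keep the singular part of the small jumps known. For direct observations, its parameters have rates that differ from all those above \citep{bc25}, and the corresponding problem for averages is not treated here.

Theorem~\ref{thm:cost} proves a strict loss of information only for small $\alpha$. We do not know whether $\mathsf e(\alpha)<1$ for every $\alpha<2$, although the two-sided bounds in Lemma~\ref{lem:swap} make the question accessible to numerical study. Finally, the speed at which the test functions are refined in Theorem~\ref{thm:est} comes from a diagonal argument. An explicit rule would require rates of convergence in Proposition~\ref{prop:one}, and would be a useful step towards implementation.

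\end{document}
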